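\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\ecp}{\widehat{\IC}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\lmax}{\lambda_f^{\mathrm{max}}}
\newcommand{\lrel}{\lambda_f^{\mathrm{rel}}}
\newcommand{\lquad}{\lambda_f^{\mathrm{quad}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Schinzel--Zassenhaus Bounds]{Schinzel--Zassenhaus Bounds for Polynomials of Frobenius Type and $p$-adic Capacity}
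\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a monic polynomial over the integers of a number field whose reduction at every prime above some $p$ is purely inseparable. We prove the dynamical Schinzel--Zassenhaus Conjecture for $f$ whenever its complex Julia sets are connected. The critical orbits may be infinite, and the degree of a point may be taken over the field generated by all periodic points of $f$. If $f$ is post-critically finite, the bound holds even for the quadratic mean of the local heights. Without any hypothesis on the critical points, we bound the canonical height from below by $D^{-1-o(1)}$, where $D$ is the same relative degree.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with ring of integers $\cO_K$ and algebraic closure $\Kbar$. Let $f\in\cO_K[T]$ be monic of degree $d\ge2$, with iterates $f^{(n)}$. A point of $\Kbar$ is \emph{wandering} if its $f$-orbit is infinite. We call $f$ \emph{post-critically finite} if no root of $f'$ is wandering. We call it \emph{post-critically bounded} if, for every embedding $\sigma\colon K\to\IC$, all critical points of $\sigma(f)$ have bounded orbits. This means that all the Julia sets of the $\sigma(f)$ are connected.

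For a place $v$ of $\IQ$ let $\IC_v$ be the completed algebraic closure of $\IQ_v$, and let $\Sigma_v$ be the set of embeddings $\Kbar\to\IC_v$. If a function of $\sigma\in\Sigma_v$ depends only on the restriction of $\sigma$ to a number field $F$, then $\IE_v$ denotes its mean over the $[F:\IQ]$ embeddings of $F$. Proportions of $\Sigma_v$ are understood in the same way. The local and global canonical heights are
\[
\lambda_{\sigma(f),v}(z)=\lim_{n\to\infty}\frac{\log^+|\sigma(f)^{(n)}(z)|_v}{d^n},
\qquad
\hat h_f(x)=\sum_v\IE_v\,\lambda_{\sigma(f),v}(\sigma(x)).
\]
For finite $v$ we have $\lambda_{\sigma(f),v}=\log^+|\cdot|_v$. For $v=\infty$ the two sides differ by a bounded function, and we omit the index $v$. The height $\hat h_f$ is invariant under $\Gal(\Kbar/K)$, differs from the Weil height $h$ by a bounded function, satisfies $\hat h_f\circ f=d\hat h_f$, and is positive exactly at the wandering points; see \cite[Chapter 3]{Sil}. We put
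\[
\lmax(x)=\max_{\sigma\in\Sigma_\infty}\lambda_{\sigma(f)}(\sigma(x)).
\]
The dynamical Schinzel--Zassenhaus Conjecture \cite[Conjecture 1.2]{Hao} asks for a constant $\kappa>0$ such that
\begin{equation}\label{eq:SZ}
\lmax(x)\ge \frac{\kappa}{[K(x):K]}
\end{equation}
for all wandering algebraic integers $x$.

Let $p$ be a prime number. We say that $f$ is of \emph{Frobenius type} at $p$ if $d$ is a power of $p$ and $f\equiv T^d+f(0)$ modulo each prime ideal of $\cO_K$ above $p$. In this case we define
\[
L=K\bigl(\text{all $f$-periodic points, all roots of unity of order prime to $p$}\bigr).
\]
We consider two refinements of $\lmax$, namely
\[
\lrel(x)=\IE_\infty\max_{x'}\lambda_{\sigma(f)}(\sigma(x'))
\qquad\text{and}\qquad
\lquad(x)=\bigl(\IE_\infty\,\lambda_{\sigma(f)}(\sigma(x))^2\bigr)^{1/2},
\]
where $x'$ runs over the conjugates of $x$ over $L$. For an algebraic integer $x$, both lie between $\hat h_f(x)$ and $\lmax(x)$.

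\begin{thm}\label{thm:main}
Let $f\in\cO_K[T]$ be of Frobenius type at $p$. There is $\kappa=\kappa(f,K)>0$ such that the following holds for every wandering $x\in\Kbar$, with $D=[L(x):L]$.
\begin{enumerate}
\item[(i)] If $f$ is post-critically bounded and $x$ is an algebraic integer, then
\[\lmax(x)\ge\lrel(x)\ge\kappa/D.\]
\item[(ii)] If $f$ is post-critically finite and $x$ is an algebraic integer, then $\lquad(x)\ge\kappa/D$.
\item[(iii)] In all cases, $\hat h_f(x)\ge \kappa D^{-1}\exp(-\kappa^{-1}\sqrt{\log D})$.
\end{enumerate}
\end{thm}

As $D\le[K(x):K]$, part (i) implies (\ref{eq:SZ}). Iterated preimages of a wandering element of $\cO_K$ show that the order $1/D$ in (i) and (ii) is best possible.

A post-critically finite $f$ whose degree is a power of $p$ is automatically of Frobenius type, compare \cite{Eps}. Indeed, its critical points are algebraic integers, so $f'\in d\cO_K[T]$. Thus all three parts apply to $T^p+c$ whenever $0$ has a finite orbit.

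We compare the theorem with earlier work. Dimitrov \cite{Dim} proved (\ref{eq:SZ}) for $T^2$. Habegger and Schmidt \cite[Theorem 1.1]{HS24} proved it for $T^p+c$ if $0$ is periodic and their Quill Hypothesis holds, and deduced $\hat h_f(x)\ge\kappa/[K(x):K]^2$. They later treated centered, hyperbolic, post-critically finite polynomials of prime power degree \cite{HS26}.

Hao \cite[Theorem 1.5]{Hao} obtained (\ref{eq:SZ}) for some post-critically bounded $f$ of Frobenius type with infinite critical orbits. He assumes that $K$ has only one prime $\mathfrak p$ above $p$, that $f$ is of Lubin--Tate type at $\mathfrak p$, that no critical point is integral at $\mathfrak p$, and that a Quill Hypothesis holds. Part (i) needs none of these four conditions. For example, it applies to $T^4+2T^3$, which maps $[-2,0]$ to itself. The critical point $0$ is integral, while the critical point $-3/2$ is not integral and hence wandering. So none of the results above covers this polynomial.

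Mello \cite{Mel} proved the bound in (iii) with $[K(x):K]$ in place of $D$, for $f\equiv T^d+f(0)$ modulo $p$. Bounds in terms of a relative degree go back to Amoroso and Zannier \cite{AZ}. Our $\lrel$ is modeled on the relative house of Cangini \cite{Can}, who proved the analog of (i) for $T^2-1$ over $\IQ^{\mathrm{ab}}$. His theorem is not contained in ours, since $L/K$ is unramified above $p$. On the other hand, by \cite{FP} the field $L$ is not abelian over any number field unless $f$ is conjugate to a power map or a signed Chebyshev polynomial. For the Weil height, the means that interpolate between the problems of Lehmer and of Schinzel--Zassenhaus were considered by Fili and Miner \cite{FM}.

Part (iii), and part (ii) together with $\lquad(x)^2\le\hat h_f(x)\lmax(x)$, give the following.

\begin{cor}
Let $f$ be of Frobenius type.
\begin{enumerate}
\item[(i)] On the wandering points of any finite extension of $L$, the height $\hat h_f$ is bounded away from $0$.
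\item[(ii)] Let $f$ be post-critically finite and let $x$ be a wandering algebraic integer with $\lmax(x)\le M/D$. Then $x$ satisfies the Lehmer bound $\hat h_f(x)\ge\kappa^2/(MD)$.
\end{enumerate}
\end{cor}

We do not prove the full conjecture (\ref{eq:SZ}). Our method says nothing if $f$ is not of Frobenius type. If a Julia set is disconnected, our auxiliary function can have monodromy around its components, and in general we only have (iii). For real Julia sets, complex conjugation can remove this monodromy. This gives the optimal bound for a class of points in the presence of an escaping critical orbit.

\begin{thm}\label{thm:cantor}
Let $f=T^2+c$ with $c\in\IZ$ and $c\le-3$. There is $\kappa>0$ such that $\lmax(x)\ge\kappa/[\IQ(x):\IQ]$ for every wandering algebraic integer $x$ such that no $f^{(n)}(x)$ has a real conjugate.
\end{thm}

Let us describe the proof of Theorem \ref{thm:main}(i). As in \cite{Dim,HS24} we take the $p$-th root of a quotient of two congruent polynomials built from the orbit of $x$. This root is not a rational function, so its singular sets cannot have small capacity. In the works above, the saving in capacity comes from an Archimedean place, through Dubinin's Theorem or through Hubbard trees. Here it comes from the places above $p$, in the spirit of Bertrandias's criterion \cite[Chapter 5]{Ami}. At infinity we can then afford to use the whole filled Julia set.

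The congruences are set up in Section \ref{sec:cong}. They improve along the orbit of $x$, as in \cite{Mel,Hao}, but this is only guaranteed once the degree has stopped dropping. Waiting $\ell$ steps for the last drop multiplies all heights by $d^\ell$. Mello and Hao observed that a late drop forces ramification above $p$. In Section \ref{sec:discs} we use Mello's divided difference argument to cover the conjugates by few small $p$-adic discs. By the estimates of Section \ref{sec:hankel}, this multiplies the saving in capacity by the same factor $d^\ell$, so the loss cancels. The theorems are proved in Section \ref{sec:proofs}.

\section{Constructing the Congruences}\label{sec:cong}

From now on $f$ is of Frobenius type at $p$. All constants depend only on $f$ and $K$.

Modulo a prime $\mathfrak p$ above $p$ we have $f^{(n)}\equiv T^{d^n}+f^{(n)}(0)$, and $f$ permutes $\cO_K/\mathfrak p$. We fix an iterate $g$ of $f$, of degree $q\geq 2$, that induces the identity on all these finite fields. Then
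\[
g\equiv T^q\quad\text{and}\quad a^q\equiv a \pmod{\mathfrak p}\qquad\text{for all } a\in\cO_K \text{ and all }\mathfrak p\mid p.
\]
The polynomials $f$ and $g$ have the same periodic points and the same local and global heights. If $f$ is post-critically finite or bounded, then so is $g$.

Let $w$ be the valuation of $\IC_p$ with $w(p)=1$ and let $\cO$ be its valuation ring. The valuation of a polynomial is the least valuation of a coefficient. We put $\epsilon=1/[K:\IQ]$. When $\sigma\in\Sigma_p$ is fixed we also write $g$ for $\sigma(g)\in\cO[T]$. Then $w(g-T^q)\ge\epsilon$. For $b\in\cO$ the polynomial $g(b+Y)-g(b)-Y^q$ has no constant term and has valuation at least $\epsilon$. Therefore
\begin{equation}\label{eq:contract}
w(g(a)-g(b))\ge\min\{q\,w(a-b),\ w(a-b)+\epsilon\}\qquad\text{for all }a,b\in\cO.
\end{equation}

\begin{lemma}\label{lem:frob}
There is $\varphi\in\Gal(\Kbar/K)$ such that the following holds for all $\sigma\in\Sigma_p$.
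\begin{enumerate}
\item[(i)] Each residue class of $\cO$ contains exactly one $g$-periodic point.
\item[(ii)] An element of $\sigma(L)$ of positive valuation has valuation at least $\epsilon$.
\item[(iii)] For $a\in L$ we have $w(\sigma\varphi(a))=w(\sigma(a))$. If $\sigma(a)\in\cO$, then $\sigma\varphi(a)$ and $\sigma(a)^q$ lie in the same residue class.
\end{enumerate}
\end{lemma}
\begin{proof}
The monic polynomial $g^{(n)}-T$ reduces to $T^{q^n}-T$, so its roots reduce bijectively onto $\mathbb F_{q^n}$. This gives (i). Let $E$ be the maximal unramified extension of the closure of $\sigma(K)$. Hensel's Lemma shows that $\sigma(L)\subseteq E$, which gives (ii).

The residue field of $\sigma(K)$ lies in $\mathbb F_q$. So $E$ has an isometric automorphism $\mathrm{Fr}$ that fixes $\sigma(K)$ and lifts the $q$-th power map. If $z\in\cO$ is periodic, then $\mathrm{Fr}(z)$ and $g(z)$ are periodic and congruent, hence equal. Thus $\sigma^{-1}\circ\mathrm{Fr}\circ\sigma$ is an automorphism of $L/K$ that acts as $g$ on the periodic points and as the $q$-th power on the roots of unity of order prime to $p$. This description does not involve $\sigma$. We take for $\varphi$ any extension of this automorphism to $\Kbar$.
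\end{proof}

For $P=\prod_i(X-\alpha_i)$ we write $g_*P=\prod_i(X-g(\alpha_i))$. If $P\in L[X]$, then $g_*P\in L[X]$ and $g_*\varphi(P)=\varphi(g_*P)$. Suppose that moreover $\sigma(P)\in\cO[X]$. The coefficients of $\sigma(g_*P)$ have the same residues as the $q$-th powers of those of $\sigma(P)$. So Lemma \ref{lem:frob} yields
\begin{equation}\label{eq:first}
w\bigl(\sigma(g_*P-\varphi(P))\bigr)\ge\epsilon.
\end{equation}

Let $\theta(t)=\min\{pt,t+1\}$. This function is strictly increasing, and $\theta(t)\ge t+\epsilon$ for $t\ge\epsilon$. By induction, its iterates are $\theta^{(b)}(t)=\min_{0\le j\le b}(p^jt+b-j)$.

\begin{lemma}\label{lem:push}
Fix $\sigma\in\Sigma_p$. Let $P\ne Q$ be monic in $\cO[X]$ with $\nu=w(Q-P)\ge\epsilon$.
\begin{enumerate}
\item[(i)] We have $w(g_*Q-g_*P)\ge\nu+\epsilon$.
\item[(ii)] If $f$ is post-critically finite, then $w(g_*Q-g_*P)\ge\theta^{(w(q))}(\nu)$.
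\item[(iii)] We have $w(Q^e-P^e)=\theta^{(w(e))}(\nu)$ for all $e\in\IN$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Q=P+\rho B$ with $w(\rho)=\nu$, $w(B)=0$, and $\deg B<\deg P$. Put $Y=g(X)$. The ring $\cO[t,X]$ is free of rank $q$ over $\cO[t,Y]$; let $\mathrm N$ and $\mathrm{Tr}$ be the norm and the trace. Write $\mathrm N(P+tB)=\sum_{i=0}^q b_it^i$ with $b_i\in\cO[Y]$. As $\mathrm N(X-\alpha)=(-1)^{q+1}(Y-g(\alpha))$, we have
\[
(g_*Q-g_*P)(Y)=\pm\sum_{i=1}^q b_i\rho^i .
\]
The expansion $g'(T)/(g(T)-Y)=\sum_{j\ge0}\mathrm{Tr}(X^j)T^{-j-1}$ shows that all traces have valuation at least $w(g')$. The $t$-derivative of $\mathrm N(P+tB)$ is the trace of $B\,\mathrm N(P+tB)/(P+tB)\in\cO[t,X]$. Hence $w(ib_i)\ge w(g')$ for all $i$.

As $w(g')\ge\epsilon$, we get $w(b_1\rho)\ge\nu+\epsilon$. The other terms have valuation at least $2\nu$, and (i) follows. In case (ii) we have $w(g')\ge w(q)$, so $w(b_i\rho^i)\ge p^{w(i)}\nu+w(q)-w(i)\ge\theta^{(w(q))}(\nu)$.

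For (iii) it suffices to treat the cases $p\nmid e$ and $e=p$. In the first case the term $e\rho BP^{e-1}$ dominates the binomial expansion of $Q^e-P^e$. In the second, all terms except $p\rho BP^{p-1}$ and $\rho^pB^p$ have valuation greater than $\nu+1$. The reductions of $BP^{p-1}$ and $B^p$ have different degrees, so the sum of these two terms has valuation $\min\{\nu+1,p\nu\}$.
\end{proof}

We fix the following notation for the rest of the paper. Let $x$ be a wandering point and $x_k=g^{(k)}(x)$. Let $L_0=L$, except in the proof of Theorem \ref{thm:cantor}, where $L_0=K$. Let $A_k\in L[X]$ be the minimal polynomial of $x_k$ over $L_0$, let $D_k$ be its degree, and put $D=D_0$. Then
\[
g_*A_k=A_{k+1}^{e_k}\qquad\text{with}\qquad e_k=D_k/D_{k+1}\in\{1,\ldots,q\}.
\]
Let $\ell\ge0$ be minimal with $e_k=1$ for all $k\ge\ell$. The roots of $g_*A_k$ and those of $\varphi(A_k)$ have different canonical heights, so these two polynomials are coprime.

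We call $\sigma\in\Sigma_p$ \emph{good} if $\sigma(A_0)\in\cO[X]$. Then all $\sigma(A_k)$ lie in $\cO[X]$, and $\sigma\varphi^{\pm1}$ are good too. If $x$ is an algebraic integer, every $\sigma$ is good. For good $\sigma$ we set
\[
\nu_k(\sigma)=w\bigl(\sigma(g_*A_k-\varphi(A_k))\bigr),
\]
which is at least $\epsilon$ by (\ref{eq:first}). Finally, let $n_0=3[K:\IQ]$.

\begin{prop}\label{prop:cong}
\begin{enumerate}
\item[(i)] We have $\nu_{\ell+j}(\sigma)\ge(j+1)\epsilon$ for all $j\ge0$ and all good $\sigma$.
\item[(ii)] If $f$ is post-critically finite, there is $k\ge0$ such that $q^kD_k\le q^{n_0}D$ and $\nu_k(\sigma)\ge3$ for all good $\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Applying $g_*$ to $g_*A_k$ and $\varphi(A_k)$ gives the $e_k$-th powers of $g_*A_{k+1}$ and $\varphi(A_{k+1})$. So (i) follows from Lemma \ref{lem:push}(i).

In case (ii), the other two parts of that lemma give $\theta^{(w(e_k))}(\nu_{k+1})\ge\theta^{(w(q))}(\nu_k)$. Thus $\nu_{k+1}\ge\nu_k$ for all $k$. If $e_k<q$, then $w(e_k)<w(q)$ and $\nu_{k+1}\ge\theta(\nu_k)\ge\nu_k+\epsilon$. Choose $k$ such that exactly $n_0$ among $e_0,\ldots,e_{k-1}$ are less than $q$. Then $\nu_k\ge n_0\epsilon=3$ and $D_k\le D/q^{k-n_0}$.
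\end{proof}

\section{Covering the Conjugates by $p$-adic Discs}\label{sec:discs}

Fix $\sigma\in\Sigma_p$. We say that a monic polynomial in $\cO[X]$ has \emph{spread at most $N$} if its roots are covered by discs
\[
\{\alpha\in\cO: w(\alpha-z_i)\ge\epsilon/N_i\},\qquad i=1,\ldots,s,
\]
where the $z_i$ are $g$-periodic, $N_i\in\IN$, and $N_1+\cdots+N_s\le N$. We may always take the $z_i$ distinct, and then the discs lie in distinct residue classes. The spread of a product is at most the sum of the spreads. By (\ref{eq:contract}), the operation $g_*$ does not increase the spread.

\begin{lemma}\label{lem:near}
Let $P$ be monic with coefficients in $\sigma(L)\cap\cO$ and let $z\in\cO$ be periodic. Suppose that exactly $m\ge1$ roots of $P$, counted with multiplicity, lie in the residue class of $z$. Then each such root $\alpha$ satisfies, for $k,j\ge0$,
\begin{align}
w\bigl(g^{(k)}(\alpha)-g^{(k)}(z)\bigr)&\ge\epsilon\min\{1,q^k/m\},\label{eq:near1}\\
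w\bigl(g^{(k+j)}(\alpha)-g^{(k+j)}(z)\bigr)&\ge(j+1)\epsilon\qquad\text{if }q^k\ge m.\label{eq:near2}
\end{align}
In particular, $P$ has spread at most $\deg P$.
\end{lemma}
\begin{proof}
The coefficient of $Y^m$ in $P(z+Y)$ is a unit. The lower coefficients lie in $\sigma(L)$ and have positive valuation, hence valuation at least $\epsilon$. Evaluating at $Y=\alpha-z$ gives $m\,w(\alpha-z)\ge\epsilon$. This proves the last claim and the case $k=0$ of (\ref{eq:near1}). The rest follows from (\ref{eq:contract}) by induction.
\end{proof}

\begin{prop}\label{prop:spread}
There is a constant $c_1>0$ such that every wandering $x$ satisfies one of the following.
\begin{enumerate}
\item[(A)] We have $\hat h_f(x)\ge1/(c_1D)$.
\item[(B)] At least half of all $\sigma\in\Sigma_p$ are good. For all good $\sigma$ and all $k\ge\ell$, the polynomial $\sigma(A_k)$ has spread at most $c_1D/q^\ell$.
\end{enumerate}
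\end{prop}
\begin{proof}
If $\sigma$ is not good, then $w(\sigma(A_0))\le-\epsilon$ by Lemma \ref{lem:frob}(ii). By Gauss's Lemma, the sum of $\log^+|\alpha|_p$ over the roots of $\sigma(A_0)$ is then at least $\epsilon\log p$. If this happens for more than half of all $\sigma$, we get $D\hat h_f(x)\ge\frac12\epsilon\log p$, which is (A). So we assume that at least half of all $\sigma$ are good.

Outside finitely many residue classes we have $w(g'(z))=w(g')$. Each class contains one periodic point, and there are finitely many polynomials $\sigma(g)$. So there is a constant $n_1\in\IN$ such that, for all $\sigma$,
\begin{equation}\label{eq:n1}
w(g'(z))\le n_1\epsilon\qquad\text{for all periodic $z\in\cO$ with }g'(z)\ne0.
\end{equation}
If $\ell\le n_1$, then (B) holds because $\sigma(A_k)$ has spread at most $D_k\le D$. So let $r=\ell-1-n_1\ge0$.

Let $\sigma$ be good. Let $z_1,\ldots,z_s$ be the periodic points whose residue classes contain roots of $\sigma(A_0)$, and let $m_1,\ldots,m_s$ be the numbers of these roots. We claim that
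\begin{equation}\label{eq:claim}
m_i\le q^r\quad\text{implies}\quad g'\bigl(g^{(\ell-1)}(z_i)\bigr)=0.
\end{equation}
Let $\alpha$ be a root in the class of $z_i$ and put $a=g^{(\ell-1)}(\alpha)$. Every root of $\sigma(A_\ell)$ has $e_{\ell-1}\ge2$ preimages among the roots of $\sigma(A_{\ell-1})$. So there is a root $\alpha'$ of $\sigma(A_0)$ such that $a'=g^{(\ell-1)}(\alpha')$ satisfies $a'\ne a$ and $g(a')=g(a)$. As $g$ is injective on the residue field, $\alpha'$ lies in the class of $z_i$ as well.

Put $z=g^{(\ell-1)}(z_i)$. By (\ref{eq:near2}) with $(k,j)=(r,n_1)$, both $a-z$ and $a'-z$ have valuation at least $(n_1+1)\epsilon$. The polynomial $(g(X)-g(Y))/(X-Y)\in\cO[X,Y]$ vanishes at $(a,a')$ and takes the value $g'(z)$ at $(z,z)$. Hence $w(g'(z))\ge(n_1+1)\epsilon$, and (\ref{eq:n1}) proves the claim.

\textbf{Case 1.} Suppose $D\ge q^r$. The map $g^{(\ell-1)}$ is injective on periodic points. So by (\ref{eq:claim}), fewer than $q$ indices $i$ satisfy $m_i\le q^r$, and $s\le D/q^r+q$. For $k\ge\ell$ we use the centers $g^{(k)}(z_i)$ and $N_i=\lceil m_i/q^k\rceil$. By (\ref{eq:near1}), the spread of $\sigma(A_k)$ is at most
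\[
D/q^k+s\le(q+2)D/q^r=(q+2)q^{n_1+1}D/q^\ell .
\]
This is (B).

\textbf{Case 2.} Suppose $D<q^r$. Let $Z\subset\Kbar$ be the union of the finitely many cycles of $g$ that contain a critical point, and let $G=\prod_{z\in Z}(T-z)\in\cO_K[T]$. By (\ref{eq:claim}), all $z_i$ lie in $\sigma(Z)$. Choose $k$ with $D\le q^k<qD$. Then (\ref{eq:near2}) gives $w(\sigma(G(x_{k+j})))\ge(j+1)\epsilon$ for all good $\sigma$ and all $j\ge0$. Since $x$ is wandering, $G(x_{k+j})\ne0$. Hence
\[
\tfrac12(j+1)\epsilon\log p\le h\bigl(G(x_{k+j})^{-1}\bigr)=h\bigl(G(x_{k+j})\bigr)\le\#Z\cdot\hat h_f(x_{k+j})+O(1).
\]
For a sufficiently large constant $j$ this forces $\hat h_f(x_{k+j})\ge1$. So $\hat h_f(x)\ge q^{-j-1}/D$, which is (A).
\end{proof}

\section{Bounding Hankel Determinants}\label{sec:hankel}

We write $\res$ for the coefficient of $1/X$ in a Laurent series in $1/X$. For $\psi\in\IC_v[[1/X]]$ we put
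\[
H_n(\psi)=\det\bigl(\res(X^{i+j}\psi)\bigr)_{0\le i,j<n},\qquad
\delta_v(\psi)=\limsup_{n\to\infty}\frac{\log|H_n(\psi)|_v}{n^2}.
\]
We use two classical results, see \cite[Chapter 5]{Ami} and \cite[Chapter VII]{Gol}. By Kronecker's criterion, $\psi$ is a rational function if $H_n(\psi)=0$ for all large $n$. By P\'olya's inequality, if $\psi$ is the expansion at $\infty$ of a holomorphic function on a domain $U$ of the Riemann sphere $\ecp$ with $\infty\in U$, then
\begin{equation}\label{eq:polya}
\delta_\infty(\psi)\le\log\capa(\ecp\ssm U),
\end{equation}
where $\capa$ is the logarithmic capacity.

For monic polynomials $P,Q$ of the same degree we define the power series
\[
\psi_{P,Q}=\sum_{n\ge0}\binom{1/p}{n}\Bigl(\frac QP-1\Bigr)^n
\]
in $1/X$. Its $p$-th power is $Q/P$. The number $\binom{1/p}{n}$ lies in $\IZ[1/p]$ and has valuation $-n-w(n!)\ge-2n$.

\begin{lemma}\label{lem:padic}
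Fix $\sigma\in\Sigma_p$. Let $P,Q\in\cO[X]$ be monic and non-constant with $w(Q-P)\ge3$, and suppose that $PQ$ has spread at most $N$. Then
\[
\delta_p(\psi_{P,Q})\le-\frac{\epsilon\log p}{3N}.
\]
\end{lemma}
\begin{proof}
Take distinct centers $z_i$ and integers $N_i$ as in the definition of the spread. Choose $\rho_i$ with $w(\rho_i)=\epsilon/N_i$ and put
\[
Y_i=\frac{\rho_i}{X-z_i}\in X^{-1}\cO[[1/X]],\qquad W=\prod_{i=1}^s(X-z_i)^{N_i}.
\]
If $\alpha$ lies in the $i$-th disc, then $X-\alpha=(X-z_i)(1-uY_i)$ with $u\in\cO$. As $P$ and $Q$ have the same reduction, they have equally many roots in each disc. So the factors $X-z_i$ cancel in $Q/P$. Therefore $S_n=(Q/P-1)^n$ is a power series in $Y_1,\ldots,Y_s$ with coefficients in $\cO$, which converges $1/X$-adically.

Let $V\in\cO[X]$ and $j\ge0$. If $a_i\le jN_i$ for all $i$, then $VW^jY_1^{a_1}\cdots Y_s^{a_s}$ is a polynomial and has residue $0$. Otherwise all its coefficients have valuation at least $j\epsilon$. Hence $w(\res(VW^jS_n))\ge j\epsilon$. On the other hand, $S_n\in p^{3n}\cO[[1/X]]$. Together these give
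\[
w\bigl(\res(VW^jS_n)\bigr)\ge\max\{j\epsilon,3n\}\ge j\epsilon/3+2n .
\]
The term $2n$ absorbs the denominator of $\binom{1/p}{n}$, so $w(\res(VW^j\psi_{P,Q}))\ge j\epsilon/3$.

Let $M=\deg W\le N$. The polynomial $V_i=X^{i-M\lfloor i/M\rfloor}W^{\lfloor i/M\rfloor}$ is monic of degree $i$. Row and column operations give $H_n(\psi_{P,Q})=\det(\res(V_iV_j\psi_{P,Q}))_{0\le i,j<n}$. We conclude that
\[
w\bigl(H_n(\psi_{P,Q})\bigr)\ge\frac{2\epsilon}3\sum_{i<n}\lfloor i/M\rfloor=\frac{\epsilon n^2}{3M}+O(n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:arch}
Let $f$ be post-critically bounded, let $\sigma\in\Sigma_\infty$, and write $\lambda=\lambda_{\sigma(f)}$. For every non-empty finite $S\subset\IC$ there is a simply connected domain $U\subset\ecp\ssm S$ with $\infty\in U$ and
\[
\log\capa(\ecp\ssm U)\le\min\Bigl\{\max_{\alpha\in S}\lambda(\alpha),\ \frac14\sum_{\alpha\in S}\lambda(\alpha)^2\Bigr\}.
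\]
\end{lemma}
\begin{proof}
The B\"ottcher map $\beta$ of $\sigma(f)$ is a conformal isomorphism from $\{\lambda>0\}$ onto $\{|\zeta|>1\}$, with $\beta(z)=z+O(1)$ at infinity and $\lambda=\log|\beta|$; see \cite[Section 9]{Mil}. For $\alpha\in S$ let $E_\alpha$ be the closed unit disc, together with the segment from $0$ to $\beta(\alpha)$ if $\lambda(\alpha)>0$. The union $E$ of the $E_\alpha$ is compact and starlike. So $U=\beta^{-1}(\ecp\ssm E)$ is a simply connected domain that avoids $S$. By \cite[Theorem 5.2.3]{Ran} we have $\capa(\ecp\ssm U)=\capa(E)$. The first bound holds since $E$ lies in the disc of radius $\exp\max_\alpha\lambda(\alpha)$.

After a rotation, $\zeta\mapsto\zeta+1/\zeta$ maps the complement of $E_\alpha$ conformally onto the complement of $[-2,2\cosh\lambda(\alpha)]$. Hence
\[
\capa(E_\alpha)=\cosh^2(\lambda(\alpha)/2)\le e^{\lambda(\alpha)^2/4}.
\]
It remains to check the classical inequality $\capa(E)\le\prod_\alpha\capa(E_\alpha)$. Let $G$ and $G_\alpha$ be the Green functions of the complements of $E$ and $E_\alpha$ with pole at $\infty$, extended continuously by $0$. On $|\zeta|\ge1$ put $u=\log|\zeta|-G$ and $u_\alpha=\log|\zeta|-G_\alpha\ge0$. Each point of $\partial E$ lies in some $E_\alpha$, and there $u=u_\alpha$. So $\sum_\alpha u_\alpha-u$ is harmonic on $\ecp\ssm E$ and non-negative on the boundary. Its value at $\infty$, which is $\sum_\alpha\log\capa(E_\alpha)-\log\capa(E)$, is therefore non-negative.
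\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

We first combine the local estimates.

\begin{prop}\label{prop:key}
Let $x$ be a wandering algebraic integer and $k\ge0$. Suppose that for all $\sigma\in\Sigma_p$ we have $\nu_k(\sigma)\ge3$ and $\sigma(A_k)$ has spread at most $N$. Put $P=\varphi(A_k)$, $Q=g_*A_k$, and $\psi=\psi_{P,Q}$. Then
\begin{equation}\label{eq:key1}
\frac{\epsilon\log p}{6N}\le\IE_\infty\,\delta_\infty(\sigma(\psi)).
\end{equation}
If $f$ is post-critically bounded and $L_0=L$, then
\begin{equation}\label{eq:key2}
\frac{\epsilon\log p}{6N}\le\min\Bigl\{(q+1)q^k\lrel(x),\ \frac{q^2+1}4\,D_k\,q^{2k}\lquad(x)^2\Bigr\}.
\end{equation}
\end{prop}
\begin{proof}
The coefficients of $\psi$ lie in $\cO_F[1/p]$ for some number field $F$. As $P$ is separable and coprime to $Q$, the function $\psi^p=Q/P$ has a simple pole. So $\psi$ is not rational, and $H_n(\psi)\ne0$ for infinitely many $n$. For these $n$ the product formula gives
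\[
0\le\IE_p\log|\sigma(H_n(\psi))|_p+\IE_\infty\log|\sigma(H_n(\psi))|.
\]
For $\sigma\in\Sigma_p$, both $\sigma(P)=(\sigma\varphi)(A_k)$ and $\sigma(Q)=g_*\sigma(A_k)$ have spread at most $N$. Thus Lemma \ref{lem:padic} applies with $2N$. Dividing by $n^2$ and letting $n\to\infty$, we obtain (\ref{eq:key1}).

Now let $f$ be post-critically bounded and $\sigma\in\Sigma_\infty$. We apply Lemma \ref{lem:arch} to the set of roots of $\sigma(PQ)$. On the simply connected domain $U$, the function $\sigma(Q/P)$ is holomorphic without zeros, and it equals $1$ at $\infty$. So $\sigma(\psi)$ continues holomorphically to $U$, and (\ref{eq:polya}) applies.

We average the two bounds of Lemma \ref{lem:arch}, using that $\IE_\infty$ is invariant under $\sigma\mapsto\sigma\tau$ for $\tau\in\Gal(\Kbar/K)$. The maximum of $\lambda_{\sigma(f)}$ over the roots of $\sigma(P)$ has mean $q^k\lrel(x)$. The sum of $\lambda_{\sigma(f)}^2$ over these roots has mean $D_kq^{2k}\lquad(x)^2$. For $Q$, with roots counted with multiplicity, these means are multiplied by $q$ and $q^2$, respectively. Now (\ref{eq:key2}) follows from (\ref{eq:key1}).
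\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
For (i) we use Proposition \ref{prop:spread}. In case (A) we are done, as $\lrel(x)\ge\hat h_f(x)$. In case (B), Proposition \ref{prop:cong}(i) allows us to apply Proposition \ref{prop:key} with $k=\ell+n_0$ and $N=c_1D/q^\ell$. The factor $q^\ell$ cancels in (\ref{eq:key2}), and we get
\[
\lrel(x)\ge\frac{\epsilon\log p}{6c_1(q+1)q^{n_0}}\cdot\frac1D .
\]

For (ii) we take $k$ from Proposition \ref{prop:cong}(ii). By Lemma \ref{lem:near} we may take $N=D_k$. Then (\ref{eq:key2}) gives
\[
\lquad(x)^2\ge\frac{2\epsilon\log p}{3(q^2+1)}\cdot\frac1{(q^kD_k)^2}\ge\frac{2\epsilon\log p}{3(q^2+1)q^{2n_0}}\cdot\frac1{D^2}.\qedhere
\]
\end{proof}

For part (iii) we follow Mello's version \cite{Mel} of Dobrowolski's method \cite{Dob}, with the orbit twisted by $\varphi$. The next lemma is a form of Baker's estimate \cite{Bak}.

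\begin{lemma}\label{lem:disc}
There is a constant $c_2>0$ with the following property. Let $R\in\Kbar[X]$ be monic and separable of degree $M\geq 1$, and suppose that its roots have canonical height at most $\eta$. If $w(\sigma(\disc R))\ge t$ for at least half of all $\sigma\in\Sigma_p$, then
\[
t\le c_2\bigl(M^2\eta+M\log(2M)\bigr).
\]
\end{lemma}
\begin{proof}
We may assume $t\ge0$. For $0\le i<M$ with base $q$ digits $i_0,i_1,\ldots$, the polynomial $G_i=\prod_j(g^{(j)})^{i_j}$ is monic of degree $i$. So $\disc R=\det(G_i(y))^2$, where $y$ runs over the roots of $R$.

For $\sigma\in\Sigma_\infty$ and $z\in\IC$ we have $\log^+|\sigma(g)^{(j)}(z)|\le q^j\lambda_{\sigma(f)}(z)+O(1)$. Thus $\log^+|\sigma(G_i)(z)|\le M\lambda_{\sigma(f)}(z)+O(\log(2M))$. For $v=\infty$, Hadamard's inequality gives
\[
\log|\sigma(\disc R)|_v\le2M\sum_y\lambda_{\sigma(f),v}(\sigma(y))+O(M\log(2M)).
\]
For finite $v$ the same bound holds without the error term, by the ultrametric inequality. For at least half of all $\sigma\in\Sigma_p$, the left side is at most $-t\log p$. The product formula yields $\frac12t\log p\le2M^2\eta+O(M\log(2M))$.
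\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
We may assume that we are in case (B) of Proposition \ref{prop:spread}. Put $N=c_1D/q^\ell$ and $\eta=\hat h_f(x_\ell)=q^\ell\hat h_f(x)$. Let $\sigma$ be good.

First we take $R=A_\ell$. Cover the roots of $\sigma(R)$ by disjoint discs as in the definition of the spread, with $m_i$ roots in the $i$-th disc. By the Cauchy--Schwarz inequality,
\[
w(\sigma(\disc R))\ge\epsilon\sum_i\frac{m_i(m_i-1)}{N_i}\ge\epsilon\Bigl(\frac{D_\ell^2}N-D_\ell\Bigr).
\]
Lemma \ref{lem:disc} gives $D_\ell/N\le c_3(D_\ell\eta+\log(2D))$ for a constant $c_3$. If $D_\ell\eta\ge\log(2D)$, then $\eta\ge1/(2c_3N)$. In this case $\hat h_f(x)\ge1/(2c_1c_3D)$ and we are done. So we may assume that
\begin{equation}\label{eq:Dl}
D_\ell\le2c_3N\log(2D).
\end{equation}

Next we take $R=B_0\cdots B_{n-1}$ with $B_j=\varphi^{-j}(A_{\ell+j})$. Each $B_j$ is separable of degree $D_\ell$ and its roots have height $q^j\eta$. So $R$ is separable. By Proposition \ref{prop:cong}(i),
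\[
w(\sigma(B_{j+1}-B_j))=\nu_{\ell+j}(\sigma\varphi^{-j-1})\ge(j+1)\epsilon .
\]
Hence for $i<j$ the resultant of $\sigma(B_i)$ and $\sigma(B_j)$ has valuation at least $(i+1)\epsilon D_\ell$. Summing over all pairs gives $w(\sigma(\disc R))\ge\epsilon D_\ell(n^3-n)/3$. By Lemma \ref{lem:disc} there is a constant $c_4$ with
\[
n^2-1\le c_4\bigl(nD_\ell q^n\eta+\log(2nD)\bigr).
\]
Let $n=\lceil c_5\sqrt{\log(2D)}\rceil$, where the constant $c_5$ is so large that $n^2-1\ge c_4(n+\log(2nD))$. Then $\eta\ge q^{-n}/D_\ell$. With (\ref{eq:Dl}) we conclude that
\[
\hat h_f(x)\ge\frac{q^{-n}}{2c_1c_3D\log(2D)},
\]
which implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cantor}]
Here $p=2$, $L_0=K=\IQ$, $\epsilon=1$, and $D=[\IQ(x):\IQ]$. Again we may assume case (B) of Proposition \ref{prop:spread}. Then (\ref{eq:key1}) holds with $k=\ell+n_0$ and $N=c_1D/q^\ell$. The polynomials $P,Q$ lie in $\IZ[X]$ and have no real roots.

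Let $t=2q^{k+1}\lmax(x)>0$, so that all roots of $PQ$ lie in $\{\lambda_f<t\}$. The compact set $E=\{\lambda_f\le t\}$ has connected complement with Green function $\lambda_f-t$. Thus $\capa(E)=e^t$.

By the minimum principle, each component of $\{\lambda_f<t\}$ meets the filled Julia set, which is real because $c<-2$. So each component is stable under complex conjugation. Hence every root $\alpha$ of $PQ$ can be joined to $\overline\alpha$ by a path in $E$, and $(X-\overline\alpha)/(X-\alpha)$ has a holomorphic square root on $\ecp\ssm E$. Grouping the roots into conjugate pairs, we see that the same is true for $Q/P$.

Now (\ref{eq:key1}) and (\ref{eq:polya}) give
\[
\frac{q^\ell\log2}{6c_1D}\le t=2q^{\ell+n_0+1}\lmax(x),
\]
and the theorem follows.
\end{proof}

\end{document}
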